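\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\CSP}{{\rm CSP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{{\mathbb F}_2}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sA}{{\mathbb A}}
\newcommand{\sU}{{\mathbb U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Dissected Weak Near-Unanimity Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillibert, Jonu\v{s}as, Kompatscher, Mottet and Pinsker asked whether an $\omega$-categorical structure with slow orbit growth which locally satisfies non-trivial height $1$ identities must locally satisfy dissected weak near-unanimity identities. They suggested these identities as a possible criterion for tractability in the Bodirsky--Pinsker dichotomy conjecture. We show that the answer is negative, even within the scope of that conjecture. Our example is a first-order reduct of the random digraph with a random unary predicate. It is a model-complete core, its constraint satisfaction problem is in P, and it globally satisfies a non-trivial system of height $1$ identities attached to the Fano plane. However, on a certain two-element subset it satisfies no dissected weak near-unanimity identities of any arity.
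\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

Let $\sA$ be a relational structure with finite signature. The constraint satisfaction problem $\CSP(\sA)$ asks whether a given finite structure has a homomorphism to $\sA$. When $\sA$ is finite, its complexity is governed by the identities which hold between the polymorphisms of $\sA$. By the theorem of Bulatov \cite{Bu} and Zhuk \cite{Z1}, in the formulation of \cite{BOP}, the problem is in P if the polymorphisms satisfy some non-trivial system of height $1$ identities, and it is NP-complete otherwise. The first alternative has concrete witnesses. It is equivalent to the existence of a Siggers polymorphism \cite{S}, and also to the existence of a \emph{weak near-unanimity} polymorphism \cite{MM}, that is, a polymorphism $w$ of arity at least $2$ with
$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).$$

Bodirsky and Pinsker conjectured a similar dichotomy for first-order reducts of finitely bounded homogeneous structures \cite{BPP}. In one of its equivalent forms \cite{BOP,BKOPP}, the conjecture says that $\CSP(\sA)$ is in P whenever $\sA$ satisfies non-trivial height $1$ identities \emph{locally}, that is, on every finite subset of its domain. In the remaining case the problem is known to be NP-complete. Here concrete witnesses are harder to find. The pseudo-Siggers identity of Barto and Pinsker \cite{BP} characterizes the conjecturally tractable case, but it is not of height $1$. Moreover, Bodirsky, Mottet, Ol\v{s}\'ak, Opr\v{s}al, Pinsker and Willard \cite{BMOOPW} showed that no single non-trivial system of height $1$ identities holds in all the tractable structures of this class.

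This left open the possibility of a simple \emph{family} of systems, and a candidate was proposed by Gillibert, Jonu\v{s}as, Kompatscher, Mottet and Pinsker \cite{GJKMP}. Let $n>m\geq 2$. Take binary symbols $g_1,\dots,g_n$, and an $m$-ary symbol $f_\psi$ for each injection $\psi:\{1,\dots,m\}\rightarrow\{1,\dots,n\}$. The \emph{$(n,m)$ dissected weak near-unanimity identities} are
$$f_\psi(x,\dots,x,y,x,\dots,x)=g_{\psi(i)}(x,y),$$
for all $\psi$ and all $1\leq i\leq m$, where $y$ stands in position $i$. They are non-trivial, and they are satisfied as soon as there is a weak near-unanimity polymorphism of arity $m$. By \cite[Theorem 1.5]{GJKMP}, if $\sA$ is homogeneous, $\sA^2$ embeds into $\sA$, and only relations of arity less than $m$ hold on a finite set $F$, then these identities are satisfied on $F$ for all $n>m$. They also hold for many structures within the scope of the conjecture, by results of \cite{BKOPP}. On this evidence, they were put forward in \cite{GJKMP} as a criterion which might describe the border between tractability and NP-hardness in the conjecture, and the following was asked \cite[Question 1.6]{GJKMP}: if an $\omega$-categorical structure with slow orbit growth satisfies non-trivial height $1$ identities locally, does it satisfy dissected weak near-unanimity identities locally?

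We show that it need not. The counterexample lies inside the scope of the conjecture, so the proposed criterion fails there too. Our main result is Theorem \ref{t.main}:

\vspace{.3cm}

{\bf Theorem} \emph{There is a model-complete core $\sU$ with finite signature, which is a first-order reduct of a finitely bounded homogeneous structure with relations of arity at most two, such that:\\
-- $\CSP(\sU)$ is in P;\\
-- $\sU$ satisfies a non-trivial system of height $1$ identities on its whole domain;\\
-- $\sU$ has pseudo-cyclic polymorphisms of every odd arity $m\geq 3$;\\
-- there is a two-element subset on which $\sU$ satisfies the $(n,m)$ dissected weak near-unanimity identities for no $n>m\geq 2$.}

\vspace{.3cm}

Since $\CSP(\sU)$ is in P, the example is consistent with the dichotomy conjecture itself.

The second and fourth assertions have a common source. Every hypergraph $H$ defines a system $\Sigma_H$ of height $1$ identities, and the dissected weak near-unanimity identities correspond to the complete uniform hypergraphs. In Theorem \ref{t.hyper} we determine when $\Sigma_H$ holds in $\sU$:

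\vspace{.3cm}

{\bf Theorem} \emph{Let $H$ be a hypergraph whose edges have at least three vertices. Then $\sU$ satisfies $\Sigma_H$ if and only if there are $\alpha_i,\gamma_{ij}\in\FF$, indexed by the vertices, such that for every edge $E$ and all distinct $i,j\in E$,}
$$\sum_{k\in E}\alpha_k=1,\qquad \sum_{k\in E}\gamma_{ik}=0,\qquad \gamma_{ij}+\gamma_{ji}=\alpha_i\alpha_j.$$

\vspace{.3cm}

These equations are solvable for the Fano plane, and unsolvable for the complete hypergraphs in question.

The closest earlier negative result known to us is due to Barto, Bodor, Kozik, Mottet and Pinsker \cite{BBKMP}. They constructed an $\omega$-categorical structure which does not pp-interpret all finite structures with parameters and has no pseudo weak near-unanimity polymorphism. Our structure has such polymorphisms, so the obstruction here is a different one. We obtain polymorphisms by embedding a suitable structure on a power of the domain back into a universal structure; this method is used in \cite{BKOPP,GJKMP}. The finite algebra behind the example comes from the dihedral group of order $8$. Zhuk \cite{Z2} used the same group to exhibit a tractable finite structure lacking certain partially symmetric polymorphisms. The proofs below use only Fra\"{\i}ss\'e's theorem and, for tractability, the theorem of Bulatov and Dalmau \cite{BD}.

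\vspace{.5cm}

{\bf Conventions and basic facts.}
For model theory we refer to \cite{H}. A \emph{polymorphism} of $\sA$ is a homomorphism from a finite power of $\sA$ to $\sA$; we allow its arguments to be indexed by any non-empty finite set. A \emph{height $1$ identity} has exactly one function symbol on each side. A system of identities is \emph{satisfied on} a subset $F$ of the domain if its symbols can be interpreted by polymorphisms so that the identities hold for all values of the variables in $F$. If $F$ is the whole domain, we say that $\sA$ \emph{satisfies} the system. A system is \emph{trivial} if it can be satisfied by projections on a two-element set. A polymorphism $f$ is \emph{pseudo-cyclic} if
$$h_1(f(x_1,\dots,x_m))=h_2(f(x_2,\dots,x_m,x_1))$$
for some endomorphisms $h_1,h_2$. A structure is a \emph{model-complete core} if each of its endomorphisms agrees with an automorphism on every finite set. It has \emph{slow orbit growth} if the number of orbits of its automorphism group on $n$-tuples grows less than doubly exponentially in $n$.

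For a finite set $I$, the vectors of $\FF^I$ are added and multiplied coordinatewise. We write $e_i$ for the standard basis vectors and $\one$ for their sum.

A \emph{hypergraph} $H$ consists of a finite non-empty set of vertices and a set of subsets, called edges. We always assume that each edge has at least two vertices and that each vertex lies in an edge. For an edge $E$ and $i\in E$, let $p^E_i(x,y)$ be the tuple indexed by $E$ which has $y$ in position $i$ and $x$ elsewhere. The system $\Sigma_H$ has a binary symbol $g_i$ for each vertex $i$ and a symbol $f_E$, with arguments indexed by $E$, for each edge $E$. Its identities are
$$f_E(p^E_i(x,y))=g_i(x,y)\qquad (i\in E).$$
If projections satisfy $\Sigma_H$, then the set of those $i$ for which $g_i(x,y)=y$ meets every edge in exactly one vertex. Thus $\Sigma_H$ is non-trivial whenever no set of vertices has this property.

Let $K_n^m$ be the hypergraph whose edges are all the $m$-element subsets of $\{1,\dots,n\}$. Keeping only the increasing injections $\psi$, we see that the $(n,m)$ dissected weak near-unanimity identities contain the system $\Sigma_{K_n^m}$.

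\section{A reduct of the random coloured digraph}

By a \emph{coloured digraph} we mean a set $X$ with two arbitrary functions $c:X\rightarrow\FF$ and $\eps:X\times X\rightarrow\FF$. In other words, it is a structure with one unary and one binary relation, where loops are allowed. The class of all finite coloured digraphs is a Fra\"{\i}ss\'e class; let $\Delta=(D,c,\eps)$ be its limit. Then $\Delta$ is homogeneous, and every countable coloured digraph embeds into it. It is finitely bounded, since no finite structure of its signature is forbidden.

We will use universality in the following form.

\begin{lemma}\label{l.glue}
Let $X$ be a countable set covered by subsets $X_s$. Suppose that each $X_s$ is a coloured digraph, and that any two of these structures agree on their intersection. Then there is a map $X\rightarrow D$ whose restriction to each $X_s$ is an embedding into $\Delta$.
\end{lemma}
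\begin{proof}
The given data define $c$ on $X$, and $\eps$ on all the pairs which lie in a common $X_s$. Put $\eps=0$ on the other pairs, and embed the resulting coloured digraph into $\Delta$.
\end{proof}

Let $\sU$ be the structure on $D$ with the relation $\neq$ and the relations
\begin{align*}
P&=\{(u,v,v',v'')\mid c(v)+c(v')=c(v''),\ \ \eps(u,v)+\eps(u,v')=\eps(u,v'')\},\\
S&=\{(u,v)\mid \eps(u,v)+\eps(v,u)=c(u)c(v)\},\\
T&=\{(u,v)\mid c(v)=1,\ \ \eps(u,v)=0\},\\
O_a&=\{(u,v)\mid (c(u),c(v),\eps(u,v))=a\},\qquad a\in\FF^3.
\end{align*}

\begin{proposition}\label{p.core}
The structure $\sU$ is a first-order reduct of $\Delta$ with finite signature. It is homogeneous, it is a model-complete core, and it has at most $n^n2^{n^2+n}$ orbits on $n$-tuples. In particular, it is $\omega$-categorical with slow orbit growth.
\end{proposition}
\begin{proof}
The relations of $\sU$ have quantifier-free definitions in $\Delta$, so $\Aut(\Delta)\subseteq\Aut(\sU)$. Conversely, a map defined on a subset of $D$ which preserves $\neq$ and all the $O_a$ is injective and preserves the values of $c$ and $\eps$. Since $\Delta$ is homogeneous, such a map agrees with an automorphism of $\Delta$ on every finite subset of its domain. This applies to the isomorphisms between finite substructures of $\sU$, and to the endomorphisms of $\sU$. Finally, the orbit of an $n$-tuple is determined by the equalities between its entries, $n$ values of $c$, and $n^2$ values of $\eps$.
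\end{proof}

Fix a two-element set $F\subseteq D$ on which $c$ takes both values and $\eps$ is identically zero. We identify $F$ with $\FF$ by means of $c$. Thus $F^I=\FF^I$, and polymorphisms can be evaluated at vectors.

\begin{lemma}\label{l.restrict}
Let $f:D^I\rightarrow D$ be a polymorphism of $\sU$. For $X,Y\in\FF^I$ put
$$\ell(X)=c(f(X)),\qquad Q(X,Y)=\eps(f(X),f(Y)).$$
Then the following hold:\\
(i) $\ell$ is additive, and $Q$ is additive in its second argument;\\
(ii) $\ell(\one)=1$, and $Q(X,\one)=0$ for all $X$;\\
(iii) if $XY=0$, then $Q(X,Y)+Q(Y,X)=\ell(X)\ell(Y)$.
\end{lemma}
\begin{proof}
Recall that $\eps$ vanishes on $F\times F$. For all $x,y,y'\in F$ we therefore have $(x,y,y',y+y')\in P$. Hence
$$(f(X),f(Y),f(Y'),f(Y+Y'))\in P,$$
which is (i). Next, $(x,1)\in T$ for all $x\in F$, so $(f(X),f(\one))\in T$, which is (ii). Finally, $(x,y)\in S$ whenever $x,y\in F$ and $xy=0$. So $XY=0$ implies $(f(X),f(Y))\in S$, which is (iii).
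\end{proof}

\section{Polymorphisms from bilinear forms}

We now go in the opposite direction, and build polymorphisms out of linear algebra. Let $I$ be a non-empty finite set. A pair $(\ell,Q)$, consisting of a linear form and a bilinear form on $\FF^I$, will be called \emph{admissible} if for all $X,Y\in\FF^I$
\begin{equation}\label{e.adm}
\ell(\one)=1,\qquad Q(X,\one)=0,\qquad Q(X,Y)+Q(Y,X)=\ell(X)\ell(Y)+\ell(XY).
\end{equation}
Taking $Y=\one$ in the last equation shows that also $Q(\one,X)=0$.

Both sides of the last equation in (\ref{e.adm}) are bilinear, and both vanish when $X=Y$. So if $\alpha_i=\ell(e_i)$ and $\gamma_{ij}=Q(e_i,e_j)$, then $(\ell,Q)$ is admissible exactly when
\begin{equation}\label{e.coord}
\sum_{k\in I}\alpha_k=1,\qquad \sum_{k\in I}\gamma_{ik}=0\ \ (i\in I),\qquad \gamma_{ij}+\gamma_{ji}=\alpha_i\alpha_j\ \ (i,j\in I,\ i\neq j).
\end{equation}

\begin{example}\label{e.cyclic}
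Let $m=2r+1\geq 3$ and $I=\ZZ/m$. Put $\alpha_i=1$ and $\gamma_{ii}=r \bmod 2$ for all $i$. For $i\neq j$, put $\gamma_{ij}=1$ if $j-i\in\{1,\dots,r\}$, and $\gamma_{ij}=0$ otherwise. Then $\sum_k\alpha_k=1$ because $m$ is odd, and $\sum_k\gamma_{ik}=r+r=0$. For $i\neq j$, exactly one of $\gamma_{ij},\gamma_{ji}$ equals $1$. So (\ref{e.coord}) holds, and we obtain an admissible pair which is invariant under cyclic shifts of $I$.
\end{example}

\begin{example}\label{e.maltsev}
Let $I=\{1,2,3\}$, and put
$$\ell(X)=X_1+X_2+X_3,\qquad Q(X,Y)=(X_1+X_2)(Y_2+Y_3).$$
Clearly $\ell(\one)=1$ and $Q(X,\one)=0$. Both $Q(X,Y)+Q(Y,X)$ and $\ell(X)\ell(Y)+\ell(XY)$ are equal to $\sum_{i\neq j}X_iY_j$, so this pair is admissible.
\end{example}

Let $A=\FF^3$. In any coloured digraph, we call
$$\lambda(u,v)=(c(u),c(v),\eps(u,v))\in A$$
the \emph{label} of the pair $(u,v)$. Consider the following relations on $A$, where the letters $x,y,y',z,z'$ range over $\FF$:
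\begin{align*}
P_0&=\{((x,y,z),(x,y',z'),(x,y+y',z+z'))\},\\
S_0&=\{((x,y,z),(y,x,z+xy))\},\\
T_0&=\{(x,1,0)\}.
\end{align*}
The relations of $\sU$ other than $\neq$ can be read off from labels:
\begin{equation}\label{e.labels}
\begin{aligned}
(u,v,v',v'')\in P&\iff(\lambda(u,v),\lambda(u,v'),\lambda(u,v''))\in P_0,\\
(u,v)\in S&\iff(\lambda(u,v),\lambda(v,u))\in S_0,\\
(u,v)\in T&\iff\lambda(u,v)\in T_0,\\
(u,v)\in O_a&\iff\lambda(u,v)=a.
\end{aligned}
\end{equation}
Let $\sA_0$ be the finite structure on $A$ whose relations are $P_0$, $S_0$, $T_0$, the singletons $\{a\}$, and the binary relations $\{(a,b)\mid a_1=b_1\}$ and $\{(a,b)\mid a_2=b_1\}$. We write an element of $A^I$ as a triple $(X,Y,Z)$ of vectors in $\FF^I$.

\begin{lemma}\label{l.finite}
If $(\ell,Q)$ is admissible, then the operation
$$\mu:A^I\rightarrow A,\qquad \mu(X,Y,Z)=(\ell(X),\,\ell(Y),\,\ell(Z)+Q(X,Y))$$
is a polymorphism of $\sA_0$.
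\end{lemma}
\begin{proof}
The first two coordinates of $\mu$ are obtained by applying the same form $\ell$, so the two relations which compare coordinates are preserved. For fixed $X$, the last two coordinates of $\mu(X,Y,Z)$ are additive in $(Y,Z)$, so $P_0$ is preserved. By (\ref{e.adm}), the third coordinate of $\mu(Y,X,Z+XY)$ is
$$\ell(Z)+\ell(XY)+Q(Y,X)=\big(\ell(Z)+Q(X,Y)\big)+\ell(X)\ell(Y),$$
so $S_0$ is preserved. Finally, $\mu(X,\one,0)=(\ell(X),1,0)$ and $\mu(x\one,y\one,z\one)=(x,y,z)$. Hence $T_0$ and the singletons are preserved.
\end{proof}

For $u,v\in D^I$, let $c(u)$ and $\eps(u,v)$ denote the vectors in $\FF^I$ with entries $c(u_k)$ and $\eps(u_k,v_k)$. An admissible pair makes $D^I$ into a coloured digraph $\Delta(\ell,Q)$, with the functions
\begin{equation}\label{e.power}
c^*(u)=\ell(c(u)),\qquad \eps^*(u,v)=\ell(\eps(u,v))+Q(c(u),c(v)).
\end{equation}

\begin{proposition}\label{p.pol}
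If $(\ell,Q)$ is admissible, then every embedding $f:\Delta(\ell,Q)\rightarrow\Delta$ is a polymorphism of $\sU$.
\end{proposition}
\begin{proof}
Being injective, $f$ preserves $\neq$. By (\ref{e.power}), for all $u,v\in D^I$ we have
$$\lambda(f(u),f(v))=\mu\big((\lambda(u_k,v_k))_{k\in I}\big).$$
Therefore $f$ preserves the other relations, by (\ref{e.labels}) and Lemma \ref{l.finite}.
\end{proof}

Each of the two examples above has a consequence for $\sU$.

\begin{corollary}\label{c.cyclic}
For every odd $m\geq 3$, $\sU$ has an injective pseudo-cyclic polymorphism of arity $m$.
\end{corollary}
\begin{proof}
Take the pair $(\ell,Q)$ of Example \ref{e.cyclic} and an embedding $f:\Delta(\ell,Q)\rightarrow\Delta$. The cyclic shift $\sigma$ of the coordinates is an automorphism of $\Delta(\ell,Q)$, so $f(u)\mapsto f(\sigma u)$ is an isomorphism between substructures of $\Delta$. Glue two copies of $\Delta$ along this isomorphism and apply Lemma \ref{l.glue}. We obtain self-embeddings $h_1,h_2$ of $\Delta$ with $h_1f=h_2f\sigma$. These are endomorphisms of $\sU$, since its relations are quantifier-free definable in $\Delta$.
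\end{proof}

Recall that a ternary operation $\mu$ is \emph{Mal'tsev} if $\mu(a,a,b)=b=\mu(b,a,a)$ for all $a,b$. Bulatov and Dalmau \cite{BD} proved that the constraint satisfaction problem of a finite structure with finite signature and a Mal'tsev polymorphism is in P.

\begin{corollary}\label{c.P}
$\CSP(\sU)$ is in P.
\end{corollary}
\begin{proof}
Let $\mu$ be the polymorphism of $\sA_0$ given by Example \ref{e.maltsev}. The term $Q(X,Y)$ vanishes if the first two arguments of $\mu$ are equal, and also if the last two are equal. So $\mu$ is Mal'tsev, and $\CSP(\sA_0)$ is in P. It remains to reduce $\CSP(\sU)$ to $\CSP(\sA_0)$.

Consider an instance with variable set $V$. If it contains a constraint of the form $u\neq u$, reject it. Otherwise, it has a solution if and only if $V$ can be made into a coloured digraph in which the defining equations of all its $P$, $S$, $T$ and $O_a$ constraints hold. Indeed, a solution pulls back $c$ and $\eps$ to $V$. Conversely, an embedding of such a coloured digraph into $\Delta$ is an injective solution.

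Introduce a variable $a_{uv}$, ranging over $A$, for each $(u,v)\in V^2$. Impose the constraints $(a_{uv})_1=(a_{uu})_1$ and $(a_{uv})_2=(a_{vv})_1$ for all $u,v$. The assignments which satisfy them are precisely the label functions of the coloured digraphs on $V$. Now translate the given $P$, $S$, $T$ and $O_a$ constraints by (\ref{e.labels}). This produces, in polynomial time, an equivalent instance of $\CSP(\sA_0)$.
\end{proof}

\begin{remark}
With the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, the set $A$ is the dihedral group of order $8$. The Mal'tsev operation in the last proof is $(a,b,d)\mapsto ab^{-1}d$.
\end{remark}

\section{The identities attached to a hypergraph}

We can now decide which systems $\Sigma_H$ hold in $\sU$. When the edges have at least three vertices, the answer is the same on the two-element set $F$ as on the whole domain.

\begin{theorem}\label{t.hyper}
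Let $H$ be a hypergraph with vertex set $V$, and consider the following assertions:\\
(i) $\sU$ satisfies $\Sigma_H$.\\
(ii) $\sU$ satisfies $\Sigma_H$ on $F$.\\
(iii) There are $\alpha_i,\gamma_{ij}\in\FF$, for $i,j\in V$, such that the equations (\ref{e.coord}) hold with $I=E$ for every edge $E$ of $H$.\\
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If every edge has at least three vertices, then the three assertions are equivalent.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is immediate.\\
(ii)$\Rightarrow$(iii) Let $f_E$ and $g_i$ be polymorphisms which satisfy $\Sigma_H$ on $F=\{0,1\}$. Put
$$w_i=g_i(0,1)\in D,\qquad \alpha_i=c(w_i),\qquad \gamma_{ij}=\eps(w_i,w_j).$$
Fix an edge $E$, and let $\ell$ and $Q$ be the functions attached to $f_E$ in Lemma \ref{l.restrict}. For $i\in E$ we have $p_i^E(0,1)=e_i$, so $f_E(e_i)=w_i$. Hence $\ell(e_i)=\alpha_i$ and $Q(e_i,e_j)=\gamma_{ij}$ for all $i,j\in E$. Parts (i) and (ii) of that lemma give
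$$\sum_{k\in E}\alpha_k=\ell(\one)=1,\qquad \sum_{k\in E}\gamma_{ik}=Q(e_i,\one)=0\quad(i\in E).$$
For distinct $i,j\in E$ we have $e_ie_j=0$, so part (iii) gives $\gamma_{ij}+\gamma_{ji}=\alpha_i\alpha_j$.\\
(iii)$\Rightarrow$(i) Assume that all edges have at least three vertices. For each edge $E$, the numbers $\alpha_i,\gamma_{ij}$ with $i,j\in E$ define an admissible pair $(\ell_E,Q_E)$. We will glue together the coloured digraphs $\Delta_E=\Delta(\ell_E,Q_E)$.

Call an element of $D^E$ \emph{special} if it has the form $p_i^E(x,y)$ with $i\in E$ and $x,y\in D$. Give the constant tuple with value $x$ the name $x$, and for $x\neq y$ give $p_i^E(x,y)$ the name $(i,x,y)$. Since $|E|\geq 3$, a non-constant special tuple determines $i$, $x$ and $y$. So each special tuple has exactly one name. Let $X$ be the disjoint union of the sets $D^E$, with special tuples of the same name identified. Then each $D^E$ injects into $X$, and the images of two different sets $D^E$ meet only in special tuples.

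We claim that the values of $c^*$ and $\eps^*$ on special tuples depend only on their names, and not on $E$. Let $u=p_i^E(x,y)$ and $v=p_j^E(x',y')$. Then
$$c(u)=c(x)\one+(c(x)+c(y))e_i,\qquad c(v)=c(x')\one+(c(x')+c(y'))e_j.$$
If $i\neq j$, then
$$\eps(u,v)=\eps(x,x')\one+(\eps(y,x')+\eps(x,x'))e_i+(\eps(x,y')+\eps(x,x'))e_j,$$
while if $i=j$, then
$$\eps(u,v)=\eps(x,x')\one+(\eps(y,y')+\eps(x,x'))e_i.$$
Thus each of these vectors is a linear combination of $\one,e_i,e_j$, with coefficients independent of $E$. If $u$ is constant, the vectors can be written without reference to $i$, and likewise for $v$ and $j$. On the other hand, $\ell_E(\one)=1$, $\ell_E(e_i)=\alpha_i$, $\ell_E(e_j)=\alpha_j$ and $Q_E(e_i,e_j)=\gamma_{ij}$, and $Q_E$ vanishes when either argument is $\one$. None of these values depends on $E$. The claim now follows from (\ref{e.power}).

By the claim, the structures $\Delta_E$ agree on their pairwise intersections in $X$. Lemma \ref{l.glue} therefore gives embeddings $f_E:\Delta_E\rightarrow\Delta$ which take the same value on special tuples of the same name. They are polymorphisms of $\sU$ by Proposition \ref{p.pol}. For a vertex $i$, choose an edge $E$ containing it and define $g_i(x,y)=f_E(p_i^E(x,y))$. This is a polymorphism, since it arises from $f_E$ by identifying variables. It does not depend on the choice of $E$, so $\Sigma_H$ is satisfied.
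\end{proof}

\section{Complete hypergraphs and the Fano plane}

We apply Theorem \ref{t.hyper} to two kinds of hypergraphs. In the first, the edges overlap so much that the equations contradict each other.

\begin{proposition}\label{p.complete}
If $n>m\geq 2$, then $\sU$ does not satisfy $\Sigma_{K_n^m}$ on $F$.
\end{proposition}
\begin{proof}
Suppose that it does. By Theorem \ref{t.hyper}, there are $\alpha_i,\gamma_{ij}$ which satisfy (\ref{e.coord}) for every $m$-element set $I\subseteq\{1,\dots,n\}$.

Let $j\neq j'$. Since $n-2\geq m-1$, there is an $(m-1)$-element set $J$ containing neither $j$ nor $j'$. Comparing the first equation of (\ref{e.coord}) for $J\cup\{j\}$ and for $J\cup\{j'\}$, we get $\alpha_j=\alpha_{j'}$. So all the $\alpha_i$ are equal. Since some sum of them is $1$, they are all equal to $1$.

Now let $i,j,j'$ be distinct. As $m-1\geq 1$, we may choose the set $J$ above so that $i\in J$. Comparing the second equation of (\ref{e.coord}) for $J\cup\{j\}$ and for $J\cup\{j'\}$, we get $\gamma_{ij}=\gamma_{ij'}$. In particular, since $n\geq 3$,
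$$\gamma_{12}=\gamma_{13},\qquad \gamma_{21}=\gamma_{23},\qquad \gamma_{31}=\gamma_{32}.$$
So these six numbers have sum $0$. However, any two vertices lie in a common edge, and the third equation of (\ref{e.coord}) gives
$$(\gamma_{12}+\gamma_{21})+(\gamma_{13}+\gamma_{31})+(\gamma_{23}+\gamma_{32})=1+1+1=1.$$
This is a contradiction.
\end{proof}

In the second kind, the edges overlap so little that they can be treated one at a time.

\begin{proposition}\label{p.linear}
Let $m\geq 3$ be odd. Let $H$ be a hypergraph in which every edge has $m$ vertices and any two distinct edges share at most one vertex. Then $\sU$ satisfies $\Sigma_H$.
\end{proposition}
\begin{proof}
Identify each edge with $\ZZ/m$ in an arbitrary way, and use on it the values $\alpha_i,\gamma_{ij}$ of Example \ref{e.cyclic}. The values $\alpha_i=1$ and $\gamma_{ii}=(m-1)/2 \bmod 2$ are the same for all the edges through $i$. For $i\neq j$, at most one edge prescribes $\gamma_{ij}$; if none does, put $\gamma_{ij}=0$. Then assertion (iii) of Theorem \ref{t.hyper} holds, and hence so does (i).
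\end{proof}

\begin{example}\label{e.fano}
Let $H$ be the Fano plane, with the points as vertices and the lines as edges. The system $\Sigma_H$ has seven binary and seven ternary symbols, and for each line $L=\{i,j,k\}$ it has the identities
$$f_L(y,x,x)=g_i(x,y),\qquad f_L(x,y,x)=g_j(x,y),\qquad f_L(x,x,y)=g_k(x,y).$$
By Proposition \ref{p.linear}, $\sU$ satisfies $\Sigma_H$. Every point lies on three of the seven lines, so a set of $s$ points meeting each line exactly once would give $3s=7$. There is no such set, and therefore $\Sigma_H$ is non-trivial.
\end{example}

Putting these results together, we obtain the answer to \cite[Question 1.6]{GJKMP}.

\begin{theorem}\label{t.main}
The structure $\sU$ has finite signature and is a first-order reduct of the finitely bounded homogeneous structure $\Delta$. It is an $\omega$-categorical model-complete core with slow orbit growth, and it has the following properties:\\
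(i) $\CSP(\sU)$ is in P.\\
(ii) $\sU$ satisfies a non-trivial system of height $1$ identities on its whole domain, and hence locally.\\
(iii) $\sU$ has pseudo-cyclic polymorphisms of every odd arity $m\geq 3$.\\
(iv) There are no $n>m\geq 2$ for which $\sU$ satisfies the $(n,m)$ dissected weak near-unanimity identities on the two-element set $F$.
\end{theorem}
\begin{proof}
The opening assertions are Proposition \ref{p.core}. Part (i) is Corollary \ref{c.P}, part (ii) is Example \ref{e.fano}, and part (iii) is Corollary \ref{c.cyclic}. Part (iv) follows from Proposition \ref{p.complete}, because the $(n,m)$ dissected weak near-unanimity identities contain $\Sigma_{K_n^m}$.
\end{proof}

{\bf Concluding Remarks.} The structure $\sU$ is homogeneous, with relations of arity at most four. So in \cite[Theorem 1.5]{GJKMP}, the embedding of the square of the structure cannot be replaced by injective pseudo-cyclic polymorphisms of all odd arities. Also, the finite structure $\sA_0$, to which $\CSP(\sU)$ reduces, does have weak near-unanimity polymorphisms: Example \ref{e.cyclic} provides cyclic ones. The difference is that in $\sU$ the labels sit on pairs. Two operations which share the values $g_i(x,y)$ and $g_j(x,y)$ must then also agree on the label between them.

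Our obstruction is a parity argument, and our algorithm relies on a Mal'tsev operation. The positive result in Proposition \ref{p.linear} uses hypergraphs in which no pair of vertices is shared by two edges. These observations suggest two questions about first-order reducts $\sA$, with finite signature, of finitely bounded homogeneous structures.

\vspace{.4cm}

{\bf Question 1} If $\CSP(\sA)$ is solved by a Datalog program, does $\sA$ satisfy dissected weak near-unanimity identities locally?

\vspace{.4cm}

{\bf Question 2} Suppose that $\sA$ satisfies non-trivial height $1$ identities locally. Does it satisfy, on every finite set, a non-trivial system $\Sigma_H$ for some hypergraph $H$ in which any two distinct edges share at most one vertex?

\vspace{.4cm}

\end{document}
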